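\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hilb}{{\rm Hilb}}

\title{Curious hard Lefschetz for punctual Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We prove that the cohomology ring of the punctual Hilbert scheme of the plane, filtered by the powers of its maximal ideal, satisfies a hard Lefschetz theorem whose weights are Dyson's ranks of partitions. We identify the associated graded ring with the dual of Demailly's space of invariant jet differentials, and show that it surjects onto the corresponding ring of every punctual noncommutative Hilbert scheme of the same dimension.\end{abstract}
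\maketitle
\parindent0pt

\section{Introduction}\label{intro}

The punctual Hilbert scheme $P_n$ of ideals of codimension $n$ in $\C[[x,y]]$ is an irreducible projective variety of dimension $n-1$ \cite{Br,Ia}. It has the same cohomology as $\Hilb^n(\C^2)$; the Betti numbers were found in \cite{ES}, and the ring structure in \cite{LS,Va}. Reineke \cite{R25} studied the analogous varieties of left ideals in noncommutative power series rings. Building on \cite{R05}, he constructed affine pavings and small resolutions for them, and computed their intersection cohomology.\\[1ex]
Intersection cohomology always satisfies the hard Lefschetz theorem. The ordinary Betti numbers of punctual Hilbert schemes, commutative or not, are far from symmetric, so one may ask how an ample class acts on their ordinary cohomology. We answer this completely for $P_n$. The symmetry reappears when the cohomology ring is filtered by the powers of its maximal ideal, and on the level of dimensions it is transposition of partitions. The resulting bigraded rings also dominate those of all punctual noncommutative Hilbert schemes.\\[1ex]
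A Lefschetz isomorphism which mixes the cohomological degree with a second filtration is called curious, following Hausel and Rodriguez-Villegas \cite{HRV}, whose conjecture for character varieties was proved by Mellit \cite{Me}. The work closest to ours concerns compactified Jacobians of planar curves. For these, the filtration defined by an ample class was compared with the perverse filtration by Maulik and Yun \cite{MY} and by Yuan \cite{Yu}, and filtrations by powers of an ideal were used in \cite{GORS,OY}. Vector fields on the plane act on the cohomology of Hitchin systems in \cite{HMMS}. In those settings the symmetry is tied to an abelian fibration. We use no such fibration. Our source of symmetry is the action of ${\rm GL}_2$ on Demailly's invariant jet differentials \cite{Dem}, whose relation with curvilinear subschemes was studied by B\'erczi and Kirwan \cite{BK}.\\[1ex]
Section \ref{recollections} recalls the cohomology of $P_n$. In Section \ref{def} we encode homology classes as polynomials, and characterize jet differentials among polynomials by a pole order. A change of variables in a residue shows in Section \ref{forms1} that the leading forms of the homology classes of $P_n$ are jet differentials. It also reduces the filtration to an interpolation problem at the reciprocals of partitions, which we treat in Section \ref{interpolation}. These two steps give opposite inequalities, and the Lefschetz theorem follows in Section \ref{lefschetz}. In Section \ref{forms2} we apply the same change of variables on Reineke's small resolution. For the noncommutative varieties we obtain only the surjective half of the Lefschetz property, and we do not address the conjecture on pavings in \cite{R25}.\\[1ex]
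For a connected variety $X$ without odd cohomology, let $\m=H^{>0}(X,\C)$, and write $\gr^\ell H^{2j}(X)$ for the part of $\m^\ell/\m^{\ell+1}$ of degree $2j$. Let $r(\lambda)$ be the number of parts of a partition $\lambda$. Our results are the following.

\begin{theorem}\label{main} Let $N=n-1=\dim P_n$, and let $c_1$ be the first Chern class of the tautological bundle on $P_n$.
\begin{enumerate}
\item For $j+\ell\leq N$, multiplication by $c_1^{N-j-\ell}$ is an isomorphism
$$\gr^\ell H^{2j}(P_n)\longrightarrow\gr^{N-j}H^{2(N-\ell)}(P_n).$$
\item We have
$$\sum_{j,\ell}\dim\gr^\ell H^{2j}(P_n)\,q^{N-j}t^\ell=\sum_{\lambda\vdash n}q^{r(\lambda)-1}t^{\lambda_1-1}.$$
\item The space $\gr H^*(P_n)$ is dual to the ${\rm GL}_2$-module $E_N$ of invariant jet differentials of weight $N$, of arbitrary order, at the origin of $\C^2$.
\item If the variety $X={}^0\Hilb^{(m)}(\C^d)$ of codimension $d$ left ideals in the noncommutative power series ring in $m$ variables has dimension $N$, there is a surjection of bigraded rings
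$$\gr H^*(P_n)\longrightarrow\gr H^*(X)$$
which matches the Chern classes of the tautological bundles in $\gr^1$.
\end{enumerate}
\end{theorem}

In particular, we obtain the Jordan type of $c_1$ on $H^*(\Hilb^n(\C^2))$ itself; see Corollary \ref{jordan}.

\section{Recollections on punctual Hilbert schemes}\label{recollections}

All cohomology has complex coefficients. The variety $P_n$ is the fibre of the Hilbert-Chow morphism over the vertex of the cone ${\rm Sym}^n\C^2$. This morphism is proper and equivariant for dilations, so restriction is an isomorphism
$$H^*(\Hilb^n(\C^2))\simeq H^*(P_n).$$
Let $\mathcal{V}$ be the tautological bundle, with fibre $\C[[x,y]]/I$ at $I$, and let $x_1,\ldots,x_n$ be its Chern roots.\\[1ex]
For $\sigma\in S_n$, let $|\sigma|$ be $n$ minus the number of cycles of $\sigma$. Let $\gr\C S_n$ be the graded algebra with basis $S_n$ in which the product of $\sigma$ and $\tau$ is $\sigma\tau$ if $|\sigma\tau|=|\sigma|+|\tau|$, and is zero otherwise. By Lehn and Sorger \cite{LS} (see also \cite{Le,Va}), $H^*(\Hilb^n(\C^2))$ is isomorphic to the subalgebra of conjugation invariants in $\gr\C S_n$, in such a way that
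$$c_j(\mathcal{V})\longmapsto(-1)^j\sum_{|\sigma|=j}\sigma.$$
We need the following formula for multiplicative classes, due to Boissi\`ere and Nieper-Wi{\ss}kirchen \cite{BN}. We include a derivation to fix the normalization. As usual, $[z^k]$ denotes extraction of a coefficient.

\begin{proposition}\label{basis} The dual of $H^{2(n-r)}(P_n)$ has a basis $(\xi_\lambda)$, indexed by the partitions of $n$ with $r$ parts, such that
$$\xi_\lambda\Big(\prod_{i=1}^n\varphi(x_i)\Big)=\prod_{i=1}^r[z^{\lambda_i-1}]\varphi(z)^{\lambda_i}$$
for every power series $\varphi=\sum_k\varphi_kz^k$ with $\varphi_0=1$.
\end{proposition}

\begin{proof} The elements $J_k=\sum_{i<k}(i\,k)$ commute, and their $j$-th elementary symmetric function is $\sum_{|\sigma|=j}\sigma$ by \cite{Ju}. Thus $\prod_i\varphi(-x_i)$ corresponds to $\varphi(J_1)\cdots\varphi(J_n)$. In a non-zero product of transpositions in $\gr\C S_n$, each factor is supported on one cycle of the result. Hence the coefficient of a permutation of cycle type $\lambda$ is $\prod_iy_{\lambda_i}$, where $y_k$ is the coefficient of any $k$-cycle in $\varphi(J_1)\cdots\varphi(J_k)\in\gr\C S_k$.\\[1ex]
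A $k$-cycle arises by multiplying a permutation $\tau\in S_{k-1}$, say with $s$ cycles, by a term of $J_k^s$ which meets each of these cycles once. Such a term amounts to an ordering of the cycles of $\tau$ together with a marked point on each. If the ordered cycle lengths $k_1,\ldots,k_s$ are prescribed, there are $(k-1)!$ choices for $\tau$ with these data, which is also the number of $k$-cycles. Therefore
$$y_k=\sum_{s\geq0}\varphi_s\sum_{k_1+\ldots+k_s=k-1}y_{k_1}\cdots y_{k_s}.$$
So $Y=\sum_{k\geq1}y_kT^k$ satisfies $Y=T\varphi(Y)$, and Lagrange inversion gives $ky_k=[z^{k-1}]\varphi^k$. We define $\xi_\lambda$ as $(-1)^{n-r}\lambda_1\cdots\lambda_r$ times the coefficient of a permutation of type $\lambda$.
\end{proof}

\section{Definition of leading forms and jet differentials}\label{def}

Consider the polynomial rings
$$\Lambda=\C[p_1,p_2,\ldots],\qquad S=\C[a_1,a_2,\ldots],$$
where $p_k$ and $a_k$ have \emph{weight} $k$ and \emph{degree} $1$. We view elements of $S$ as functions of the power series $a(z)=\sum_{k\geq1}a_kz^k$, and write $F^{(\ell)}$ for the component of $F\in S$ of degree $\ell$. Let $p_k$ act on $S$ as $\partial/\partial a_k$. The pairing $(f,F)\mapsto(fF)(0)$ is perfect in each weight and degree.\\[1ex]
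Let $X$ be a connected projective variety whose cohomology ring is generated by the Chern classes of a vector bundle with Chern roots $x_i$. Then $p_k\mapsto\sum_ix_i^k$ defines a surjection $\Lambda\rightarrow H^*(X)$. Dually, a linear form $\xi$ on $H^*(X)$ is determined by the polynomial
$$F_\xi(a)=\xi\Big(\exp\sum_ka_kp_k\Big)=\xi\Big(\prod_ie^{a(x_i)}\Big).$$

\begin{definition} Let $D(X)\subset S$ be the space of all $F_\xi$. The space of leading forms $L(X)\subset S$ is spanned by the $F^{(\ell)}$ with $F\in D(X)$ and $\deg F\leq\ell$. Its part of weight $j$ and degree $\ell$ is denoted by $L(X)_{j,\ell}$.
\end{definition}

The form $\xi$ vanishes on $\m^{\ell+1}$ if and only if $\deg F_\xi\leq\ell$, and in this case its restriction to $\m^\ell$ is given by pairing with $F_\xi^{(\ell)}$. Consequently,
\begin{equation}\label{duality}
\gr H^*(X)=\Lambda/L(X)^\perp,\qquad(\gr^\ell H^{2j}(X))^*=L(X)_{j,\ell}.
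\end{equation}
In particular, $L(X)$ is stable under all $\partial/\partial a_k$, and $\partial/\partial a_1$ is dual to multiplication by $c_1$.\\[1ex]
We now turn to jet differentials. A formal arc at the origin of $\C^2$ is a pair of series $\alpha=\sum_{i\geq1}\alpha_iu^i$, $\beta=\sum_{i\geq1}\beta_iu^i$. A series $b=\sum_{i\geq1}b_iu^i$ with $b_1\neq0$ is called a reparametrization. We denote its compositional inverse by $b^{-1}$; the coefficients of $b^{-1}$ are polynomials in $b_1^{-1}$ and the $b_i$.

\begin{definition}[\cite{Dem}] The space $E_N$ of invariant jet differentials of weight $N$ consists of the polynomials $Q$ in the $\alpha_i$ and $\beta_i$ such that
$$Q(\alpha\circ b,\beta\circ b)=b_1^N\,Q(\alpha,\beta)$$
for all reparametrizations $b$.
\end{definition}

Taking $b$ linear shows that $E_N$ is finite-dimensional. The group ${\rm GL}_2$ acts on $E_N$ through the pair $(\alpha,\beta)$. In particular, $E_N$ is bigraded by the degrees in $\alpha$ and in $\beta$, and $e=\sum_i\beta_i\partial/\partial\alpha_i$ is the raising operator of an $\mathfrak{sl}_2$-triple with semisimple element $\deg_\beta-\deg_\alpha$.

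\begin{lemma}\label{pole} The map sending $Q$ to $F(a)=Q(a,{\rm id})$ identifies $E_N$ with
$$\{F\in S\,:\,b_1^NF(b^{-1})\mbox{ is a polynomial in }b_1,b_2,\ldots\}.$$
Degree $\ell$ in $\alpha$ and degree $N-j$ in $\beta$ correspond to degree $\ell$ and weight $j$, and $e$ corresponds to $\partial/\partial a_1$.
\end{lemma}

\begin{proof} For $Q\in E_N$ we have
\begin{equation}\label{recover} Q(\alpha,\beta)=\beta_1^NF(\alpha\circ\beta^{-1}).\end{equation}
So the map is injective, and $b_1^NF(b^{-1})=Q({\rm id},b)$ is a polynomial. Conversely, if $F$ has this property, define $Q$ by (\ref{recover}). This function transforms as required, and its denominator is a power of $\beta_1$. Since
$$Q(\alpha,\beta)=\alpha_1^NQ({\rm id},\beta\circ\alpha^{-1}),$$
its denominator is also a power of $\alpha_1$. Thus $Q$ is a polynomial.\\[1ex]
The monomials of $Q$ which survive at $\beta={\rm id}$ are products of $\beta_1^{N-j}$ with a monomial of weight $j$ in the $\alpha_i$, which gives the claim on gradings. At $\beta={\rm id}$, the substitution $\alpha\mapsto\alpha+\varepsilon\beta$ adds $\varepsilon$ to $a_1$, which gives the claim on $e$.
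\end{proof}

From now on we regard $E_0\subset E_1\subset\ldots$ as bigraded subspaces of $S$. The $\mathfrak{sl}_2$-weight of an element of $E_N$ of weight $j$ and degree $\ell$ is $N-j-\ell$.

\section{Calculation of leading forms 1}\label{forms1}

We abbreviate $D_n=D(P_n)$ and $L_n=L(P_n)$, and put
$$w_k(a)=[z^{k-1}]e^{ka(z)},\qquad w_\lambda=\prod_iw_{\lambda_i}.$$
We have $w_1=1$, and for $k\geq2$ the difference $w_k-ka_{k-1}$ is a polynomial in $a_1,\ldots,a_{k-2}$. Thus $w_2,w_3,\ldots$ freely generate $S$. By Proposition \ref{basis}, we have $F_{\xi_\lambda}=w_\lambda$. The $w_\lambda$ for $\lambda\vdash n$ are linearly independent, so the Chern classes of $\mathcal{V}$ do generate $H^*(P_n)$, and these $w_\lambda$ form a basis of $D_n$. It follows that
\begin{equation}\label{exhaust} D_1\subset D_2\subset\ldots,\qquad\bigcup_nD_n=S.\end{equation}

Fix $1\leq r\leq n$, and let $\Pi(n,r)$ be the set of partitions of $n$ with $r$ parts. Let $A$ be the ring of symmetric polynomials in $t_1,\ldots,t_r$, with elementary symmetric polynomials $e_i$, and let $A_{<k}$ be the subspace of polynomials of degree less than $k$. We evaluate $f\in A$ at $\lambda\in\Pi(n,r)$ by
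$$f(1/\lambda)=f(1/\lambda_1,\ldots,1/\lambda_r).$$
Since the parts of $\lambda$ sum to $n$, we have the relation
\begin{equation}\label{relation} e_r(1/\lambda)=\frac1n\,e_{r-1}(1/\lambda).\end{equation}
To an element $F=\sum_{\lambda\in\Pi(n,r)}\gamma_\lambda w_\lambda$ of $D_n$ of weight $n-r$ we attach the linear form
$$\widehat{F}:A\rightarrow\C,\qquad\widehat{F}(f)=\sum_{\lambda}\gamma_\lambda\prod_{i=1}^r\frac{\lambda_i^{\lambda_i-1}}{(\lambda_i-1)!}\cdot f(1/\lambda).$$
This identifies the weight $n-r$ part of $D_n$ with the dual of the space of functions on $\Pi(n,r)$.\\[1ex]
We will read off the degree and the leading form of $F$ from $\widehat{F}$. Let $b$ be a reparametrization, let $a=b^{-1}$, and define a series $h$ without constant term by
$$e^{h(b(u))}=\frac{b(u)}{b_1u}.$$
For a variable $s$, the substitution $z=b(u)$ gives
\begin{align*}
w_k(sa+h)&=\Res\frac{e^{k(sa(z)+h(z))}}{z^k}\,dz=b_1^{-k}\Res\frac{e^{ksu}\,b'(u)}{u^k}\,du\\
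&=b_1^{-k}\sum_{i=0}^{k-1}(i+1)b_{i+1}\frac{(ks)^{k-1-i}}{(k-1-i)!}.
\end{align*}
The polynomial $\psi_i(t)=(1-t)(1-2t)\cdots(1-it)$ vanishes at $1/k$ if $i\geq k$. So we can rewrite this as
$$w_k(sa+h)=b_1^{-k}\,\frac{k^{k-1}}{(k-1)!}\sum_{i\geq0}(i+1)b_{i+1}\,\psi_i(1/k)\,s^{k-1-i}.$$
For $\nu=(\nu_1\geq\ldots\geq\nu_r\geq0)$, let $m_\nu\in A$ be the monomial symmetric polynomial, and let $\widetilde{m}_\nu$ be obtained from $m_\nu$ by replacing each power $t_i^k$ by $\psi_k(t_i)$. Then
$$\widetilde{m}_\nu\equiv(-1)^{|\nu|}\nu_1!\cdots\nu_r!\,m_\nu\mod A_{<|\nu|},$$
so the $\widetilde{m}_\nu$ with $|\nu|<k$ form a basis of $A_{<k}$. Multiplying the formulas for the $w_{\lambda_i}$ and summing over $\lambda$, we obtain
\begin{equation}\label{expansion}
b_1^nF(sa+h)=\sum_\nu s^{n-r-|\nu|}\,\widehat{F}(\widetilde{m}_\nu)\prod_{i=1}^r(\nu_i+1)b_{\nu_i+1}.
\end{equation}
If $\deg F\leq\ell$, then $F(sa+h)$ equals $s^\ell F^{(\ell)}(a)$ up to lower powers of $s$. Every series with $a_1\neq0$ occurs as $b^{-1}$, so for general $b$ the degree of (\ref{expansion}) in $s$ is exactly $\deg F$. The monomials $\prod_ib_{\nu_i+1}$ are pairwise distinct. Comparing coefficients thus gives:

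\begin{proposition}\label{leading} Let $F\in D_n$ have weight $n-r$, let $0\leq\ell\leq n-r$, and put $k=n-r-\ell$. Then $\deg F\leq\ell$ if and only if $\widehat{F}$ vanishes on $A_{<k}$. In this case
$$b_1^nF^{(\ell)}(b^{-1})=(-1)^k\sum_{|\nu|=k}\widehat{F}(m_\nu)\prod_{i=1}^r(\nu_i+1)!\,b_{\nu_i+1}.$$
\end{proposition}

This already shows $L_n\subset E_n$. The relation (\ref{relation}) improves the weight by one.

\begin{corollary}\label{contained} We have $L_n\subset E_{n-1}$.
\end{corollary}

\begin{proof} By Lemma \ref{pole}, we have to show that the sum in Proposition \ref{leading} is divisible by $b_1$. The terms without a factor $b_1$ are those with $\nu_r\geq1$. For these, $m_\nu=e_rf$ with $\deg f=k-r$. Then (\ref{relation}) gives $\widehat{F}(m_\nu)=\widehat{F}(e_{r-1}f)/n$, which is zero since $e_{r-1}f\in A_{<k}$.
\end{proof}

\section{Construction of interpolation polynomials}\label{interpolation}

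By Proposition \ref{leading}, the filtration of $H^*(P_n)$ is governed by the filtration by degree of the functions on a finite set of points; such filtrations are familiar from \cite{GP}. We construct a basis of these functions of small degree.\\[1ex]
For $c\geq1$, let $\Pi_c(n,r)\subset\Pi(n,r)$ consist of the partitions with $\lambda_r\geq c$. Define
$$g_c=\prod_{i=1}^r(1-ct_i)-(-c)^r\Big(e_r-\frac1n\,e_{r-1}\Big)\in A.$$
This polynomial has degree at most $r-1$, and its component of degree $r-1$ is a scalar multiple of $e_{r-1}$. By (\ref{relation}), we have $g_c(1/\lambda)=\prod_i(1-c/\lambda_i)$. For $\lambda\in\Pi_c(n,r)$, this is zero if and only if $\lambda_r=c$.

\begin{lemma}\label{interpolate} There are polynomials $f_\lambda\in A$, for $\lambda\in\Pi_c(n,r)$, which give a basis of the functions on $\Pi_c(n,r)$ and satisfy
$$\deg f_\lambda\leq k_c(\lambda):=\sum_{i=2}^r(\lambda_i-c).$$
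If $r\geq2$ and $\lambda_r>c$, then moreover $f_\lambda=g_cf'_\lambda$, where $f'_\lambda\in A$ has degree at most $k_c(\lambda)-(r-1)$.
\end{lemma}

\begin{proof} For $r=1$ there is at most one partition, and we take $f_\lambda=1$. Let $r\geq2$. We use induction on $r$ and descending induction on $c$, the set $\Pi_c(n,r)$ being empty for $c>n/r$.\\[1ex]
Deleting the last part identifies the partitions with $\lambda_r=c$ with $\Pi_c(n-c,r-1)$, and does not change $k_c$. By induction we have suitable symmetric polynomials in $t_1,\ldots,t_{r-1}$ for this set. Express them in the power sums $t_1^i+\ldots+t_{r-1}^i$, and replace these by $t_1^i+\ldots+t_r^i-c^{-i}$. This yields elements $f_\lambda\in A$ of no larger degree which specialize to the given polynomials at $t_r=1/c$. They give a basis of the functions on the partitions with $\lambda_r=c$.\\[1ex]
The remaining partitions form $\Pi_{c+1}(n,r)$. Let $f'_\lambda$ be the polynomials for this set, and put $f_\lambda=g_cf'_\lambda$. The degree bound holds because $k_{c+1}(\lambda)=k_c(\lambda)-(r-1)$. These $f_\lambda$ vanish on the partitions with last part $c$, and they give a basis of the functions on $\Pi_{c+1}(n,r)$ since $g_c$ has no zero there. The matrix of values of all $f_\lambda$ is therefore block triangular with invertible diagonal blocks.
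\end{proof}

From now on, $f_\lambda$ denotes the polynomial for $c=1$. Its degree is at most
$$k_1(\lambda)=n-r-(\lambda_1-1).$$

\section{The Lefschetz property}\label{lefschetz}

We now prove the first three parts of Theorem \ref{main}. Recall that $N=n-1$.

\begin{theorem}\label{chl} The dimension of $(L_n)_{j,\ell}$ is the number of partitions of $n$ with $n-j$ parts and largest part $\ell+1$. For $i=N-j-\ell\geq0$, the map
$$(\partial/\partial a_1)^i:(L_n)_{j+i,\ell+i}\longrightarrow(L_n)_{j,\ell}$$
is an isomorphism.
\end{theorem}

\begin{proof} Put $d(j,\ell)=\dim(L_n)_{j,\ell}$. We estimate
$$\Sigma=\sum_{j,\ell}(N-j-\ell)\,d(j,\ell)$$
from both sides.\\[1ex]
Let $j=n-r$, and let $F\in D_n$ have weight $j$. Proposition \ref{leading} and the degree bound for the $f_\lambda$ give the implication
\begin{equation}\label{implication}
\deg F\leq\ell\quad\Longrightarrow\quad\widehat{F}(f_\lambda)=0\mbox{ for all }\lambda\in\Pi(n,r)\mbox{ with }\lambda_1-1>\ell.
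\end{equation}
The conditions on the right are linearly independent by Lemma \ref{interpolate}. Comparing codimensions, we get
\begin{equation}\label{first}
\sum_{\ell'>\ell}d(j,\ell')\geq|\{\lambda\in\Pi(n,r)\,:\,\lambda_1-1>\ell\}|.
\end{equation}
We sum over all $\ell\geq0$ and all $j$, and transpose partitions:
$$\sum_{j,\ell}\ell\,d(j,\ell)\geq\sum_{\lambda\vdash n}(\lambda_1-1)=\sum_{\lambda\vdash n}(r(\lambda)-1)=\sum_{j,\ell}(N-j)\,d(j,\ell).$$
The last equality holds because $N-j=r-1$ and $\sum_\ell d(j,\ell)=|\Pi(n,r)|$. Thus $\Sigma\leq0$.\\[1ex]
By Corollary \ref{contained}, $L_n$ is a bigraded subspace of the $\mathfrak{sl}_2$-module $E_N$, and it is stable under the raising operator $e=\partial/\partial a_1$. Let $L_n[i]$ be its part of $\mathfrak{sl}_2$-weight $i$. For $i\geq0$, the operator $e^i$ is injective on the weight $-i$ space of $E_N$, so it embeds $L_n[-i]$ into $L_n[i]$. Hence
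$$\Sigma=\sum_{i>0}i\,(\dim L_n[i]-\dim L_n[-i])\geq0.$$
We conclude that $\Sigma=0$, and that every inequality used is an equality. Equality in (\ref{first}) for all $j$ and $\ell$ is the first claim. The equalities $\dim L_n[-i]=\dim L_n[i]$ show that $e^i:L_n[-i]\rightarrow L_n[i]$ is bijective. Since $e$ lowers both weight and degree by one, this is the second claim.
\end{proof}

By (\ref{duality}), this proves parts (1) and (2) of Theorem \ref{main}. Part (3) is the following statement.

\begin{theorem}\label{jets} We have $L_n=E_{n-1}$.
\end{theorem}

\begin{proof} We first show, for $n\geq2$, that
\begin{equation}\label{saturated} L_n\cap E_{n-2}=L_{n-1}.\end{equation}
The right hand side is contained in the left hand side by (\ref{exhaust}) and Corollary \ref{contained}. Its dimension is the number of partitions of $n$ with last part $1$. So it suffices to bound the dimension of the left hand side by this number.\\[1ex]
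Since (\ref{first}) is an equality, the implication (\ref{implication}) is an equivalence. This also holds for $\ell=-1$, where both sides mean $F=0$. Let $G\in(L_n)_{n-r,\ell}$, and choose $F\in D_n$ of weight $n-r$ and degree at most $\ell$ with $F^{(\ell)}=G$. By the equivalence for $\ell$ and $\ell-1$, the numbers
$$\widehat{F}(f_\lambda)\quad\mbox{ for }\lambda\in\Pi(n,r)\mbox{ with }\lambda_1=\ell+1$$
depend only on $G$ and are linear coordinates on $(L_n)_{n-r,\ell}$. We claim that those with $\lambda_r\geq2$ vanish if $G\in E_{n-2}$.\\[1ex]
Put $k=n-r-\ell$. If $G\in E_{n-2}$, the sum in Proposition \ref{leading} is divisible by $b_1^2$. For $r=1$ this forces $G=0$. For $r\geq2$ it means that $\widehat{F}(m_\nu)=0$ whenever $|\nu|=k$ and $\nu_{r-1}\geq1$. If $\lambda_r\geq2$, then $f_\lambda=g_1f'_\lambda$ with $\deg f'_\lambda\leq k-(r-1)$. So the component of $f_\lambda$ of degree $k$ is divisible by $e_{r-1}$, and is therefore a combination of such $m_\nu$. As $\widehat{F}$ vanishes on $A_{<k}$, we obtain $\widehat{F}(f_\lambda)=0$. This proves the claim, and with it (\ref{saturated}).\\[1ex]
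Now let $G\in E_{n-1}$ be bihomogeneous. By (\ref{exhaust}), it lies in $D_{n'}$, and thus in $L_{n'}$, for some $n'\geq n$. If $n'>n$, then $G\in E_{n'-2}$, so $G\in L_{n'-1}$ by (\ref{saturated}). By descent, $G\in L_n$.
\end{proof}

The group of formal automorphisms of $(\C^2,0)$ acts on $E_N$, since its action on arcs commutes with reparametrization. So it acts on $\gr H^*(P_n)$. By (\ref{recover}), multiplication by $p_k$ is dual to the infinitesimal automorphism $\alpha\mapsto\alpha+\varepsilon\beta^k$. The theorem also computes the character of $E_N$. We do not claim this by-product as new, since it is closely related to the results of Feigin and Fuchs \cite{FF} on tensor modules over vector fields on the line.\\[1ex]
Dyson's rank of a partition $\lambda$ is $\lambda_1-r(\lambda)$. Let $\rho(i,n)$ be the number of partitions of $n$ of rank $i$.

\begin{corollary}\label{jordan} The monodromy filtration of the nilpotent operator $c_1$ on the space $H^*(\Hilb^n(\C^2))$, indexed decreasingly, is
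$$W^i=\bigoplus_j\big(\m^{N+i-j}\cap H^{2j}\big),$$
where $\m^\ell=H^*$ for $\ell\leq0$. We have $\dim W^i/W^{i+1}=\rho(i,n)$. For $i\geq0$, the operator $c_1$ has exactly $\rho(i,n)-\rho(i+2,n)$ Jordan blocks of size $i+1$.
\end{corollary}

\begin{proof} We have $c_1W^i\subset W^{i+2}$, and $W^i/W^{i+1}$ is the sum of the $\gr^\ell H^{2j}$ with $j+\ell-N=i$. By Theorem \ref{main}(1), $c_1^i$ maps $W^{-i}/W^{-i+1}$ isomorphically onto $W^i/W^{i+1}$. These properties characterize the monodromy filtration, and its graded dimensions give the Jordan type as stated \cite[1.6]{Del}. Finally, for $j=n-r(\lambda)$ and $\ell=\lambda_1-1$, we have $j+\ell-N=\lambda_1-r(\lambda)$.
\end{proof}

Thus all powers of the maximal ideal are determined by the grading and the single operator $c_1$. The corollary also gives a geometric reason for the inequality $\rho(i,n)\geq\rho(i+2,n)$, $i\geq0$, of Chan and Mao \cite{CM}.

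\begin{example} The even Betti numbers of $P_6$ are $1,1,2,3,3,1$, and $c_1$ has Jordan blocks of sizes $6$, $3$ and $2$. The weight $4$ part of $D_6$ is spanned by $w_5$, $w_4w_2$ and $w_3^2$, all of degree $4$. It contains
$$\tfrac15w_5-\tfrac{25}{16}w_4w_2+\tfrac{25}{18}w_3^2=a_4-\tfrac{15}2(a_1a_3-2a_2^2).$$
Its leading forms are spanned by $a_1^4$, $a_1^2a_2$ and $a_1a_3-2a_2^2$, whose degrees match the partitions $(5,1)$, $(4,2)$ and $(3,3)$. At $a=b^{-1}$, both $a_1a_3$ and $a_2^2$ have a pole of order $6$ along $b_1=0$, whereas $a_1a_3-2a_2^2=-b_3/b_1^5$.
\end{example}

\section{Calculation of leading forms 2}\label{forms2}

Fix $m,d\geq1$, and let $X={}^0\Hilb^{(m)}(\C^d)$. Its points are the isomorphism classes of $d$-dimensional spaces with $m$ simultaneously nilpotent operators $\varphi_k$ and a cyclic vector $v$. By \cite[Theorem 1.1]{R25}, $X$ is projective of dimension
$$N=(m-1)d(d-1)/2$$
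and has an affine paving. It is the central fibre of a projective, dilation-equivariant map from the noncommutative Hilbert scheme to an affine cone, so it has the same cohomology as that scheme. By Franzen \cite{Fr}, this ring is generated by the Chern classes of the tautological bundle. Hence $D(X)$ and $L(X)$ are defined.\\[1ex]
We describe the small resolution $Z\rightarrow X$ of \cite[Section 6]{R25}, which parametrizes such modules together with a composition series, as a tower of projective bundles. Let $Z_0$ be a point. Suppose that $Z_i$ carries a family $\mathcal{V}_i$ of nilpotent cyclic modules of rank $i$, and let $\mathcal{E}_i$ be the kernel of the surjection
$$(v,\varphi_1,\ldots,\varphi_m):\mathcal{O}\oplus\mathcal{V}_i^{\oplus m}\longrightarrow\mathcal{V}_i.$$
Write a fibre of $\mathcal{V}_i$ as $R/I$, where $R$ is the free algebra with augmentation ideal $R_+$. Then the surjection is $R/R_+I\rightarrow R/I$, so the fibre of $\mathcal{E}_i$ is $I/R_+I$. Its hyperplanes correspond to the left ideals $I'\subset I$ of codimension one such that $R/I'$ is nilpotent. Let $Z_{i+1}\rightarrow Z_i$ be the bundle of rank one quotients $\mathcal{L}_{i+1}$ of $\mathcal{E}_i$. It carries the family $\mathcal{V}_{i+1}$ with fibres $R/I'$, an extension of $\mathcal{V}_i$ by $\mathcal{L}_{i+1}$.\\[1ex]
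The variety $Z=Z_d$ is smooth and projective of dimension $N$, and it maps onto $X$. The classes $x_i=c_1(\mathcal{L}_i)$ generate $H^*(Z)$ and are the Chern roots of the tautological bundle. Since $\mathcal{E}_i$ has rank $(m-1)i+1$ and $c(\mathcal{E}_i)=c(\mathcal{V}_i)^{m-1}$, the projective bundle formula gives
\begin{equation}\label{residue}
\int_Zf=\frac1{(2\pi\sqrt{-1})^d}\oint f(x)\,\omega(x),\qquad\omega(x)=\frac{dx_1\cdots dx_d}{\prod_ix_i\prod_{i<j}(x_j-x_i)^{m-1}}.
\end{equation}
Here the contour is a torus with $0<|x_1|\ll\ldots\ll|x_d|\ll1$. The formula holds for every $f$ holomorphic at the origin, as both sides only depend on its component of degree $N$.\\[1ex]
Because of the paving, the homology of $X$ is spanned by classes of subvarieties, and a multiple of each lifts to $Z$. So every linear form on $H^*(X)$ has the form $\xi(f)=\int_Zgf$ for a polynomial $g(x_1,\ldots,x_d)$. Suppose that $F=F_\xi$ has degree at most $\ell$. Let $b$ be a polynomial reparametrization, put $a=b^{-1}$ and $u_i=a(x_i)$, and define
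$$U(x)=\prod_i\frac{b(u_i)}{u_i\,b'(u_i)}\prod_{i<j}\Big(\frac{b(u_j)-b(u_i)}{b_1(u_j-u_i)}\Big)^{m-1}.$$
This function is symmetric and holomorphic at the origin, and it satisfies
$$U(0)=1,\qquad U(x)\,\omega(x)=b_1^{-N}\omega(u).$$
We compute $\xi(U\prod_ie^{sa(x_i)})$ in two ways. First, $U$ is a power series in the $p_k$ with constant term $1$, and $p_k$ acts on $F$ by differentiation. So the result is $s^\ell F^{(\ell)}(a)$ up to lower powers of $s$. Second, the substitution $x_i=b(u_i)$ maps nested small circles to nested loops around the origin, and so preserves the homology class of the contour in (\ref{residue}). Hence the result is
$$\frac{b_1^{-N}}{(2\pi\sqrt{-1})^d}\oint g(b(u_1),\ldots,b(u_d))\,e^{s(u_1+\ldots+u_d)}\,\omega(u).$$
Comparing the coefficients of $s^\ell$ and using (\ref{residue}) again, we find
$$b_1^NF^{(\ell)}(b^{-1})=\frac1{\ell!}\int_Zg(b(x_1),\ldots,b(x_d))\,(x_1+\ldots+x_d)^\ell.$$
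The right hand side is a polynomial in the $b_i$. By Lemma \ref{pole} and Theorem \ref{jets}, we have shown:

\begin{theorem}\label{nc} We have $L(X)\subset E_N=L_{N+1}$.
\end{theorem}

By (\ref{duality}), the identity of $\Lambda$ thus induces a surjection $\gr H^*(P_{N+1})\rightarrow\gr H^*(X)$. This is part (4) of Theorem \ref{main}, whose proof is now complete. For $m=2$ and $d=3$, where $X$ is a cone over a quartic scroll \cite[Section 3]{R25}, both rings have dimension $5$, so the surjection is an isomorphism.

\begin{corollary} For $j+\ell\leq N$, the map
$$c_1^{N-j-\ell}:\gr^\ell H^{2j}(X)\longrightarrow\gr^{N-j}H^{2(N-\ell)}(X)$$
is surjective. For $j+\ell\geq N$, every class in $\m^\ell\cap H^{2j}(X)$ is divisible by $c_1^{j+\ell-N}$.
\end{corollary}

\begin{proof} The first claim follows from parts (1) and (4) of Theorem \ref{main}. It gives the second claim modulo $\m^{\ell+1}$, and we conclude by descending induction on $\ell$.
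\end{proof}

We end with a conjecture for the varieties which lie between the commutative and the free case, namely the central fibres of the Nakajima varieties of loop quivers with one-dimensional framing.

\begin{conjecture} For $g\geq1$, let $Y$ be the variety of codimension $n$ left ideals in
$$\C\langle\langle x_1,y_1,\ldots,x_g,y_g\rangle\rangle\Big/\Big(\sum_i[x_i,y_i]\Big).$$
Then Theorem \ref{main}(1) holds for $Y$, with $N=\dim Y$.
\end{conjecture}

For $g=1$ this is our theorem. It also holds for $n\leq2$, where $Y$ is a projective space. We have no proof in general.

\end{document}
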